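\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Cuckoo Hashing with Two Functions of Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the independence that cuckoo hashing requires when its two hash
functions are drawn independently of each other. Cohen and Kane showed that
only one of the two needs logarithmic independence, and that two
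$5$-independent functions may fail. We prove a lower bound which grows with
the number $n$ of keys. If one function is $(2,k)$-universal in the sense of
Pagh and Rodler and the other is $3$-independent, then the worst-case table
size is $n^{1+\Theta(1/k)}$, for all $k$ up to a constant times
$\log n/\log\log n$. In particular, linear space forces
$k=\Omega(\log n/\log\log n)$, even when the second function is a random
affine map over $\F_2$. The proof hides many obstructions in few collisions,
using a configuration of transvections in $\GL_5$.

We also show that two exactly $7$-independent functions can, with constant
probability, leave $n^{1-\varepsilon}$ keys unplaced in tables of any given
linear size. Whether some constant independence suffices when it is required
of both functions remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A First Version of the Main Result}
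Let $S$ be a set of $n$ keys and let $h_1,h_2$ be functions from $S$ to
$[m]=\{1,\dotsc,m\}$. Cuckoo hashing \cite{PR} uses two tables of $m$ cells
each, and stores a key $x$ either in cell $h_1(x)$ of the first table or in
cell $h_2(x)$ of the second. We say that $(h_1,h_2)$ \emph{places} $S$ if this
can be done with at most one key per cell.

A random function is $k$-independent if its values at any $k$ keys are
independent and uniform. It is $(2,k)$-universal if it takes prescribed values
at $k$ prescribed keys with probability at most $2m^{-k}$. Throughout the
paper, $h_1$ and $h_2$ are independent of each other, and logarithms are to
base $2$.

In linear space, independence $O(\log n)$ suffices \cite{PR}, and it is enough
to require it of $h_1$ alone \cite{CK}. How much is necessary is an old
question \cite{CK,Mit}. Our main result answers it, up to a factor
$\log\log n$, in the case in which $h_2$ has independence $2$ or $3$ and $h_1$
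is measured by universality.

\begin{thm}\label{introthm}
There is a constant $c>0$ such that the following statements hold for all
large $n$ and all $k$ with $2\le k\le c\log n/\log\log n$.
\begin{enumerate}
\item If $m$ is a power of two and $n\le m\le n^{1+c/k}$, then there are a
$(2,k)$-universal $h_1$ and a $3$-independent $h_2$ which place $S$ with
probability at most $n^{-c/k}$.
\item If $m\ge 16\,n^{1+1/k}$, then every $(2,k)$-universal $h_1$ and every
$2$-independent $h_2$ place $S$ with probability at least $1/2$.
\end{enumerate}
\end{thm}

In the first case, drawing new functions until the keys fit takes at least
$n^{c/k}$ attempts on average. As far as we know, no superconstant lower bound
was previously known for independently drawn functions.

When both functions come from the same family, the best previous lower bound
is that $5$-independence does not suffice \cite{CK}. For the guarantee of
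success with high probability, we raise $5$ to $7$.

\begin{thm}\label{seventhm}
For every $C\ge1$ and $\varepsilon>0$ there is a $\delta>0$ with the following
property. For infinitely many $n$, and every $m$ with $n\le m\le Cn$, there is
a $7$-independent distribution on functions $S\to[m]$ such that, with
probability at least $\delta$, two independent samples leave at least
$n^{1-\varepsilon}$ keys unplaced however the keys are assigned.
\end{thm}

We do not decide whether some constant independence suffices when it is
required of both functions.

\subsection{The Algebraic Mechanism}
In Theorem \ref{introthm} the keys lie in a vector space over $\F_2$ and $h_2$
is a uniformly random affine map. A nonzero vector $b$ lies in the kernel of
its linear part with probability $1/m$, and then all pairs $\{x,x+b\}$
collide. We arrange the collisions of $h_1$ so that, for far more than $m$
vectors $b$, these pairs complete an obstruction to placement.

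The difficulty is that $h_1$ can afford only $O(n)$ collisions, so each of
them has to serve many obstructions. This sharing must be invisible on any $k$
keys. We index the obstructions by invertible matrices $g$, and the collisions
by cosets of groups of transvections. If two transvections $1+x$ and $1+y$
satisfy $xy=0$, then
$$g(1+x)(1+y)=g+gx+gy.$$
Thus a multiplicative square is also an additive parallelogram, and $b$ can be
taken to be a linear function of $g$. The transvections are otherwise generic,
which makes the configuration look locally like a tree.

\subsection{Overview}
Section \ref{hashsec} gives the definitions, reviews earlier work and proves
the upper bound. Section \ref{confsec} constructs the configuration of
transvections and shows that it has no short cycles. In Section \ref{plantsec}
we plant random copies of it in $h_1$ and prove Theorem \ref{mainthm}, which
is the precise form of the lower bound. Section \ref{sevensec} proves Theorem
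\ref{seventhm} and can be read directly after Section \ref{hashsec}. Section
\ref{finalsec} describes what is left open.

The key points are the labelling in Lemma \ref{labellem} and the girth bound
in Proposition \ref{girthprop}. Given these, Theorem \ref{mainthm} follows by
counting forests.

\section{Hashing for Algebraists}\label{hashsec}

\subsection{Random Functions}
Let $h$ be a random function from a finite set to $[m]$. For distinct points
$x_1,\dotsc,x_k$ and arbitrary $y_1,\dotsc,y_k\in[m]$, consider the ratio
$$m^k\,\Prob\{h(x_1)=y_1,\dotsc,h(x_k)=y_k\}.$$
The function is \emph{$k$-independent} if the ratio is always $1$ \cite{WC},
and \emph{$(C,k)$-universal} if it is always at most $C$. The second notion is
the one in which Pagh and Rodler \cite{PR} analyze cuckoo hashing. We call $h$
\emph{$\varepsilon$-almost $k$-independent} if the ratio always lies in
$[1-\varepsilon,1+\varepsilon]$. Note that the error here is relative.

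For example, let $\cU$ be a vector space over $\F_2$, let $m$ be a power of
two, and identify $[m]$ with $\F_2^{\log m}$. A \emph{random affine map} is
$x\mapsto Lx+y_0$, where the linear map $L\colon\cU\to\F_2^{\log m}$ and the
vector $y_0$ are independent and uniform. It is $3$-independent, because any
three distinct points of $\cU$ are affinely independent.

\subsection{Placements and Deficiency}
The \emph{deficiency} of a pair of functions on $S$ is
$$\df(h_1,h_2)=\max_{X\subset S}\bigl(|X|-|h_1(X)|-|h_2(X)|\bigr).$$
By Hall's theorem it is the least number of keys that must be left out of the
tables, which is the size of the stash in \cite{KMW}. In particular,
$(h_1,h_2)$ places $S$ if and only if the deficiency is $0$.

The \emph{cuckoo graph} is the bipartite multigraph on the $2m$ cells with an
edge from $h_1(x)$ to $h_2(x)$ for each key $x$. If it is a forest, the
deficiency is $0$.

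\subsection{Earlier Work}
The closest work is that of Cohen and Kane \cite{CK}, who proved the two
results quoted in the introduction. They also consider joint independence,
where $h_1$ and $h_2$ may be correlated with each other. That model gives the
adversary much more freedom than ours. Dietzfelbinger and Schellbach \cite{DS}
showed that cuckoo hashing can fail with the standard multiplicative and
linear universal families.

There are also families of low independence which work because of their
special structure, such as those of Dietzfelbinger and Woelfel \cite{DW} and
simple tabulation \cite{PT}. Our concern is with what independence alone
guarantees. Mitzenmacher's survey \cite{Mit} discusses this question.

\subsection{The Upper Bound}
The next proposition is part (2) of Theorem \ref{introthm}. It is a routine
quantitative form of the observation in \cite{CK} that only one function needs
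high independence.

\begin{proposition}\label{upper}
Let $2\le k\le n$ and $m\ge16\,n^{1+1/k}$. If $h_1$ is $(2,k)$-universal and
$h_2$ is $(2,2)$-universal, then the cuckoo graph is a forest with probability
at least $1/2$.
\end{proposition}
\begin{proof}
Let $\rho m$ be the number of ordered pairs of distinct keys which collide
under $h_2$. Its mean is at most $2n^2/m$. Hence, with probability at least
$3/4$, we have $\rho\le 8n^2/m^2\le1/32$. Fix such an $h_2$, and put
$\ell=\lfloor k/2\rfloor$.

A cycle with $2i$ edges consists of $i$ pairs colliding under $h_2$, linked by
$i$ disjoint collisions of $h_1$. For $i\le\ell$ the expected number of such
cycles is at most $2\rho^i$, and the sum over $i$ is at most $2/31$. A longer
cycle contains $\ell+1$ pairs colliding under $h_2$, linked by $\ell$ disjoint
collisions of $h_1$. Since $2\ell+1\ge k$, the expected number of these paths
is at most
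$$2m\rho^{\ell+1}\le 2\cdot8^{\ell+1}\,n\,(n/m)^{2\ell+1}
\le 2\cdot 8^{\ell+1}16^{-2\ell-1}\le 1/32.$$
Finally, $1/4+2/31+1/32<1/2$.
\end{proof}

\subsection{The Graph $H$ and Our Example}\label{Hsec}
Fix $k\ge2$. Let $H$ consist of two vertices joined by three internally
disjoint paths, each with $k$ edges. It has $3k-1$ vertices, $3k$ edges,
maximum degree $3$ and girth $2k$. It is bipartite, and we call its two
classes \emph{black} and \emph{white}. We write $N[v]$ for the set consisting
of $v$ and its neighbors.

Suppose that distinct keys are attached to the $6k$ pairs $(v,f)$, where $f$
is an edge of $H$ and $v$ is an end of $f$. Suppose also that keys with the
same $v$ collide under $h_1$, and that keys with the same $f$ collide under
$h_2$. Then $6k$ keys have access to at most $(3k-1)+3k$ cells, so the
deficiency is positive. We call such a set of keys an \emph{$H$-obstruction}.

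Our running example is $k=2$. Here $H$ is the complete bipartite graph with
black vertices $u_1,u_2$ and white vertices $v_1,v_2,v_3$. An $H$-obstruction
is a set of $12$ keys confined to $5$ cells of the first table and $6$ cells
of the second.

\section{A Configuration of Transvections}\label{confsec}

\subsection{The Groups $G_v$ and $G_f$}
Let $K\ge2$ be a power of two, and let $\F$ be a field of characteristic $2$
and finite order
\begin{equation}\label{qbound}
q>k(3kK)^k.
\end{equation}
Fix an additive subgroup $A\subset\F$ of order $K$, and distinct elements
$\zeta_v\in\F$ indexed by the vertices of $H$. Let $\beta_v$ be the column
vector with entries $1,\zeta_v,\dotsc,\zeta_v^4$. Let $\alpha_u\in\F^5$ be the
row vector of coefficients of $\prod_{v\in N[u]}(t-\zeta_v)$, a polynomial in
$t$ of degree at most $4$. Then $\alpha_u\beta_v$ is the value of this
polynomial at $\zeta_v$, so
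\begin{equation}\label{orth}
\alpha_u\beta_v=0\quad\Longleftrightarrow\quad v\in N[u].
\end{equation}

Put $E_v=\beta_v\alpha_v$. These are $5\times5$ matrices of rank one, no two
of them are proportional, and $E_uE_v=0$ whenever $v\in N[u]$. Let $z_0,z_1$
be two parameters, and write $z_v=z_0$ if $v$ is black and $z_v=z_1$ if $v$ is
white. For $a\in A$, define
$$s_v(a)=1+az_vE_v.$$

We will choose nonzero values $z_0,z_1\in\F$ below. For any such values, put
$G=\GL_5(\F)$ and $U_v=\{az_vE_v\mid a\in A\}$. Then $G_v=1+U_v$ is a subgroup
of $G$ isomorphic to $A$. For an edge $f=uv$,
$$G_f=G_uG_v=1+U_u+U_v$$
is a subgroup isomorphic to $A\times A$.

This is an analogue, for a graph product of groups, of the reflection
representation of a right-angled Coxeter group. The coset geometry used below
is modelled on the right-angled building of the graph product. See \cite{Dav}
for both constructions.

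\subsection{Reduced Words}
A \emph{word} of length $r$ is a sequence $(v_1,a_1),\dotsc,(v_r,a_r)$, where
each $v_i$ is a vertex of $H$ and $0\ne a_i\in A$. Its \emph{value} is
$s_{v_1}(a_1)\dotsm s_{v_r}(a_r)$. It is \emph{reduced} if, whenever $i<j$ and
$v_i=v_j$, there is an $l$ with $i<l<j$ and $v_l\notin N[v_i]$.

\begin{lemma}\label{wordlem}
There are nonzero $z_0,z_1\in\F$ such that no nonempty reduced word of length
at most $k$ has value $1$.
\end{lemma}
\begin{proof}
First regard $z_0,z_1$ as indeterminates, and expand the value of a nonempty
reduced word. There is one term for each set $I$ of positions. Call $I$ a
\emph{chain} if the vertices at consecutive members of $I$ are distinct and
nonadjacent. By \eqref{orth}, the term of $I$ is nonzero exactly when $I$ is a
chain. It is then a constant matrix times $z_0^{d_0}z_1^{d_1}$, where $d_0$
and $d_1$ count the black and the white positions in $I$. We claim that there
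is a unique largest chain among those containing all the black positions, and
that it is nonempty.

The black positions cut the word into \emph{gaps}, which are possibly empty
runs of white positions. For a set containing all the black positions, being a
chain is a separate condition on each gap. Consider a gap with black vertex
$u$ on its left and $u'$ on its right. At the ends of the word $u$ or $u'$ is
absent and imposes no condition. Let $i$ be the first position in the gap
whose vertex is not adjacent to $u$, and let $j$ be the last whose vertex is
not adjacent to $u'$. Every nonempty permissible selection from the gap lies
in $[i,j]$.

Suppose that $i$ and $j$ exist and $i\le j$. Consecutive vertices in the gap
are distinct because the word is reduced, and nonadjacent because they are
white. So all of $[i,j]$ is permissible, and it is the unique largest
selection.

Otherwise only the empty selection can be permissible. It could fail to be so
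only if $u$ and $u'$ were both present and equal. In that case reducedness
would give a position in the gap whose vertex is not adjacent to $u$, and we
would be in the previous case.

This gives the unique largest chain. It is nonempty, since it is the whole
word if there are no black positions. Its term cannot cancel, so the value of
the word minus $1$ has an entry which is a nonzero polynomial in $z_0,z_1$.

There are at most $(3kK)^k$ words of length at most $k$. Multiply together one
such entry for each nonempty reduced one. The product is nonzero and has
degree less than $q$ by \eqref{qbound}, so it does not vanish on all of
$\F^2$. Take a point at which it does not vanish. The words of length one show
that both coordinates are nonzero.
\end{proof}

In our example, a word with vertices $u_1,v_1,u_1$ is not reduced, since
$G_{v_1}$ commutes with $G_{u_1}$. A word with vertices $u_1,v_1,u_2$ is
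reduced, and the chain found in the proof consists of its first and last
positions.

From now on, $z_0$ and $z_1$ are fixed as in Lemma \ref{wordlem}.

\subsection{Panels, Squares and Labels}
A \emph{panel} is a pair $(v,gG_v)$, where $v$ is a vertex of $H$ and
$g\in G$. It has the color of $v$. A \emph{square} is a pair $(f,gG_f)$, where
$f$ is an edge of $H$. Let $\cG$ be the bipartite graph in which $(v,gG_v)$ is
joined to $(f,gG_f)$ whenever $v$ is an end of $f$. We call the edges of $\cG$
\emph{flags}, and denote the one just described by $e(g,v,f)$.

A panel has degree $2$ or $3$ in $\cG$, and a square has degree $2K$. There
are $(3k-1)|G|/K$ panels and $6k|G|/K$ flags. Each $g\in G$ determines $6k$
distinct flags $e(g,v,f)$, and these are all the flags at the panels
$(v,gG_v)$. Flags will become keys, panels will become collisions of $h_1$,
and each $g$ will become a potential $H$-obstruction. Thus every panel serves
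$K$ obstructions.

\begin{lemma}\label{labellem}
There is a map $\kappa$ from the flags to the space $M_5(\F)$ of $5\times5$
matrices with the following properties.
\begin{enumerate}
\item For every $g\in G$ and every edge $f=uv$ of $H$,
$$\kappa(e(g,u,f))+\kappa(e(g,v,f))=g.$$
\item Distinct flags at the same square have distinct labels.
\end{enumerate}
\end{lemma}
\begin{proof}
Each flag is at exactly one square, so we may treat the squares one at a time.
Fix a square $(f,g_0G_f)$ with $f=uv$. Every element of the coset is uniquely
$g=g_0(1+x+y)$ with $x\in U_u$ and $y\in U_v$. We have
$$gG_u=g_0(1+U_u+y),\qquad gG_v=g_0(1+x+U_v).$$
So the adjacent panels over $u$ are indexed by $y$, and those over $v$ by $x$.
Define
$$\kappa(e(g,u,f))=g_0y,\qquad \kappa(e(g,v,f))=g_0+g_0x.$$
This gives (1). Two labels on the same side are distinct because $g_0$ is
invertible. Two labels on opposite sides have an invertible sum, so in
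characteristic $2$ they are distinct as well.
\end{proof}

\subsection{The Girth of $\cG$}
We use the following case of \cite[Chapter I, \S4.4, Theorem 9]{Ser}. Let
$\Gamma$ be the direct limit of a finite tree of groups. Then the vertex
groups embed in $\Gamma$, and the graph whose vertices and edges are the
cosets of the vertex groups and of the edge groups is a tree.

\begin{proposition}\label{girthprop}
Every set of at most $k$ flags forms a forest in $\cG$.
\end{proposition}
\begin{proof}
Suppose that $P_1,Q_1,\dotsc,P_\ell,Q_\ell$ is a cycle with $2\ell\le k$.
Write $P_i=(v_i,g_iG_{v_i})$ and $Q_i=(f_i,g_iG_{f_i})$, and put
$g_{\ell+1}=g_1$. The edges $f_1,\dotsc,f_\ell$ form a connected subgraph $H'$
of $H$ with at most $\ell+1<2k$ vertices. Since $H$ has girth $2k$, the graph
$H'$ is a tree and is an induced subgraph of $H$.

Let $\Gamma$ be generated by copies $A_v$ of $A$, one for each vertex of $H'$,
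subject to the relations that $A_u$ and $A_v$ commute when $uv$ is an edge.
This is the direct limit of a tree of groups on the barycentric subdivision of
$H'$. That tree has $A_v$ at $v$ and on the edges at $v$, and has
$A_f=A_u\times A_v$ at the midpoint of $f=uv$. Hence the graph in which
$(v,\gamma A_v)$ is joined to $(f,\gamma A_f)$, for $\gamma\in\Gamma$ and $v$
an end of $f$, is a tree.

The maps $s_v$ define a homomorphism $\chi\colon\Gamma\to G$ which takes $A_v$
onto $G_v$ and $A_f$ onto $G_f$. Choose $\gamma_i\in A_{f_i}$ with
$\chi(\gamma_i)=g_i^{-1}g_{i+1}$, and consider the walk
$$A_{v_1},\ A_{f_1},\ \gamma_1A_{v_2},\ \gamma_1A_{f_2},\ \dotsc,\
\gamma_1\dotsm\gamma_\ell A_{v_1}$$
in this tree. The map $\gamma\mapsto g_1\chi(\gamma)$ carries it onto our
cycle, so it does not backtrack. It is therefore not closed. Thus
$\gamma=\gamma_1\dotsm\gamma_\ell\ne1$, while $\chi(\gamma)=1$.

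The element $\gamma$ is a product of at most $2\ell\le k$ elements of the
groups $A_v$. A shortest such expression is a nonempty reduced word, since
otherwise two of its letters could be brought together and merged. Its value
is $1$, which contradicts Lemma \ref{wordlem}.
\end{proof}

\section{Planting the Configuration}\label{plantsec}

\subsection{The Parameters and the Keys}
Throughout this section $k\ge2$, the numbers $\lambda$ and $m$ are powers of
two, and
\begin{equation}\label{params}
\lambda\ge6k,\qquad n\ge\lambda^{1100k},\qquad n\le m\le\lambda n.
\end{equation}
We apply Section \ref{confsec} with $K=\lambda^{19}$ and
$q=(\lambda K)^k=\lambda^{20k}$. Then \eqref{qbound} holds because $2^k>k$,
and $|G|\le q^{25}=\lambda^{500k}$.

Let $N$ be the power of two with $n/4<N\lambda^3\le n/2$, so that
\begin{equation}\label{mN}
1\le m/N\le4\lambda^4.
\end{equation}
Let $V$ and $W$ be vector spaces over $\F_2$ with $N$ and $\lambda^3$
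elements. The universe of keys is
$$\cU=V\times W\times W\times\F_2,$$
which has between $n$ and $\lambda^3n$ elements. Let $S\subset\cU$ be any set
of $n$ points containing all points of the forms $(x,w,0,0)$ and $(x,0,w',1)$.
There are $2N\lambda^3\le n$ of these. The purpose of this shape is that $S$
has many more than $m$ differences. Let $h_2$ be a random affine map on $\cU$,
with linear part $L$.

\subsection{The Function $h_1$}
Put $J=\lceil\lambda m/|G|\rceil$ and $M=J|G|$, so that
$\lambda m\le M\le2\lambda m$. We place $J$ random copies of the flags in $S$.
For each $j\in[J]$ choose, all uniformly and independently,
\begin{itemize}
\item an $\F_2$-linear map $\varphi_j\colon M_5(\F)\to V$,
\item two vectors $w_j,w_j'\in W$, and
\item an offset $\xi_{j,Q}\in V$ for every square $Q$.
\end{itemize}
If the flag $e$ joins the panel $P$ to the square $Q$, its \emph{position} in
copy $j$ is
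$$p_j(e)=\begin{cases}
\bigl(\xi_{j,Q}+\varphi_j(\kappa(e)),\,w_j,\,0,\,0\bigr)&\text{if $P$ is black,}\\
\bigl(\xi_{j,Q}+\varphi_j(\kappa(e)),\,0,\,w_j',\,1\bigr)&\text{if $P$ is white.}
\end{cases}$$

Call $(j,e)$ \emph{isolated} if no other pair $(j',e')$ has the same position.
A panel is \emph{intact} in copy $j$ if all its flags are isolated in that
copy. The positions of the flags of an intact panel form a \emph{block} of two
or three keys, and these blocks are disjoint. Every remaining point of $\cU$
is a block by itself. We define $h_1$ by giving the blocks independent uniform
values in $[m]$.

\subsection{The Keys Cannot Be Placed}

\begin{proposition}\label{failprop}
The pair $(h_1,h_2)$ places $S$ with probability at most $22/\lambda$.
\end{proposition}
\begin{proof}
For each of the $M$ pairs $(j,g)\in[J]\times G$, put
$$b(j,g)=(\varphi_j(g),w_j,w_j',1)\ne0.$$
By Lemma \ref{labellem}(1), every edge $f=uv$ of $H$ satisfies
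\begin{equation}\label{diff}
p_j(e(g,u,f))+p_j(e(g,v,f))=b(j,g).
\end{equation}
Call $(j,g)$ \emph{good} if its $6k$ flags $e(g,v,f)$ are isolated in copy $j$
and no other pair $(j',g')$ has the same vector $b$. If $(j,g)$ is good and
$Lb(j,g)=0$, then by \eqref{diff} the positions of these flags form an
$H$-obstruction.

Two distinct pairs $(j,e)$ and $(j',e')$ have the same position with
probability at most $1/N$. This is clear if they use different offsets. If
they use the same offset, then $\varphi_j(\kappa(e)+\kappa(e'))$ is uniform by
Lemma \ref{labellem}(2). There are $6kM/K$ pairs $(j',e')$ in all. By
\eqref{mN}, the probability that some flag of $(j,g)$ is not isolated is
therefore at most
$$\frac{(6k)^2M}{KN}\le\frac{8\lambda^7}{K}\le\frac1\lambda.$$

Next, $b(j,g)=b(j,g')$ has probability $1/N$ if $g\ne g'$. Since $g\ne0$, the
equality $b(j,g)=b(j',g')$ has probability $1/(N\lambda^6)$ if $j\ne j'$. So
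$b(j,g)$ is repeated with probability at most
$$\frac{|G|}{N}+\frac{M}{N\lambda^6}\le\frac1\lambda+\frac8\lambda.$$
Thus each pair is good with probability at least $1-10/\lambda$. By Markov's
inequality, at least $M/2$ pairs are good, except with probability at most
$20/\lambda$.

Fix positions for which this holds. The good pairs have distinct nonzero
vectors $b$, so the events $Lb=0$ are pairwise independent and have
probability $1/m$. The expected number that occur is at least $\lambda/2$. By
Chebyshev's inequality, none occurs with probability at most $2/\lambda$.
\end{proof}

\subsection{The Independence of $h_1$}

\begin{proposition}\label{indprop}
The function $h_1$ is $(1/\lambda)$-almost $k$-independent on $\cU$.
\end{proposition}
\begin{proof}
Fix $X\subset\cU$ with $|X|=k$, and let $k-D$ be the number of blocks which
meet $X$. The probability that $h_1$ takes prescribed values on $X$ lies
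between $m^{-k}\Prob\{D=0\}$ and $m^{-k}\,\E\, m^D$. Since
$\Prob\{D>0\}\le\E\, m^D-1$, it is enough to prove that
\begin{equation}\label{goal}
\E\, m^D\le1+1/\lambda.
\end{equation}

Call a set $\cE$ of flags \emph{admissible} if $|\cE|\le k$ and every panel
that it touches has at least two flags in $\cE$. Let $d(\cE)$ be $|\cE|$ minus
the number of panels touched. For each $j$, consider the panels which are
intact in copy $j$ and whose blocks meet $X$ at least twice. Let $\cE_j$
consist of those flags of these panels whose positions lie in $X$. Then
$\cE_j$ is admissible and $D=\sum_jd(\cE_j)$. Hence
$$m^D\le\prod_{j=1}^J\ \sum_{\cE\text{ admissible}}
m^{d(\cE)}\,\mathbf 1\{p_j(\cE)\subset X\}.$$
The $j$th factor depends only on the choices made for copy $j$, so the factors
are independent. It follows that $\E\, m^D\le(1+\Sigma)^J\le e^{J\Sigma}$,
where
$$\Sigma=\sum_{\cE\ne\emptyset\text{ admissible}}\omega(\cE),\qquad
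\omega(\cE)=m^{d(\cE)}\Prob\{p_1(\cE)\subset X\}.$$

By Proposition \ref{girthprop}, an admissible set $\cE$ is a forest. If it
touches $s$ squares and has $t$ components, then $d(\cE)=s-t$. Let $X'$ be the
projection of $X$ to $V$, and choose one flag of $\cE$ at each of the $s$
squares. Given $\varphi_1$, the $V$-coordinates of their positions are
independent and uniform, so they all lie in $X'$ with probability at most
$(k/N)^s$. Put $\Lambda=km/N$, so that $k\le\Lambda\le\lambda^5$ by
\eqref{mN}. We have shown that
\begin{equation}\label{weight}
\omega(\cE)\le m^{-t}\Lambda^s.
\end{equation}

First suppose that $\cE$ touches a single panel. There are at most $3k|G|/K$
panels and at most $4$ choices of $\cE$ for each. Here $t=1$ and $s\le3$, so
the contribution to $J\Sigma$ is at most
$$\frac{12kM\Lambda^3}{Km}\le\frac{4\lambda^{17}}{K}=\frac4{\lambda^2}.$$

Next suppose that $\cE$ is connected and touches at least two panels. Then
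some square has two flags $e,e'\in\cE$, and $s\le k-1$. If both have positions
in $X$, then $\varphi_1(\kappa(e)+\kappa(e'))\in X'+X'$. This event depends
only on $\varphi_1$, and by Lemma \ref{labellem}(2) its probability is at most
$k^2/N$. We may therefore multiply \eqref{weight} by $k^2/N=k\Lambda/m$, and
we get $\omega(\cE)\le m^{-2}\Lambda^{k+1}$.

In all remaining cases $t\ge2$, and \eqref{weight} gives
$\omega(\cE)\le m^{-t}\Lambda^{k+1}$.

To add up the last two cases, note that a tree in $\cG$ with between $1$ and
$k$ edges is traced by a walk of length $2k$ starting at a panel. There are at
most $|G|$ panels and all degrees are at most $2K$. So the number of these
trees is at most
$$R=|G|(2K)^{2k}\le\lambda^{540k}\le m/2,$$
and at most $R^t$ admissible sets have $t$ components. As $J\le2\lambda m$,
the last two cases contribute at most
$$2\lambda m\,\Lambda^{k+1}\Bigl(\frac R{m^2}+\sum_{t\ge2}\frac{R^t}{m^t}\Bigr)
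\le\frac{6\lambda\,\Lambda^{k+1}R^2}{m}
\le\frac{\lambda^{1091k}}{n}\le\frac1{\lambda^2}$$
to $J\Sigma$. Thus $J\Sigma\le5/\lambda^2$. Since $\lambda\ge12$, this implies
\eqref{goal}.
\end{proof}

\subsection{The Main Theorem}
Propositions \ref{failprop} and \ref{indprop} together give the precise form
of the lower bound.

\begin{thm}\label{mainthm}
Let $k\ge2$, let $\lambda\ge6k$ and $m$ be powers of two, and suppose that
$\lambda^{1100k}\le n\le m\le\lambda n$. Then there are a vector space $\cU$
over $\F_2$ with at most $\lambda^3n$ elements, a set $S\subset\cU$ of $n$
keys, and a $(1/\lambda)$-almost $k$-independent function
$h_1\colon\cU\to[m]$ with the following property. If $h_2$ is a random affine
map independent of $h_1$, then $(h_1,h_2)$ places $S$ with probability at most
$22/\lambda$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{introthm}]
Part (2) follows from Proposition \ref{upper}. For part (1), take $c=1/2200$
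and put $t=n^{c/k}$. The bound on $k$ gives $t\ge\log n\ge k$. Let $\lambda$
be the largest power of two not exceeding $t^2=n^{1/(1100k)}$. For large $n$
we have $\lambda>t^2/2\ge22t$. Hence $\lambda\ge6k$ and $m\le\lambda n$, so
Theorem \ref{mainthm} applies, and $22/\lambda\le n^{-c/k}$.
\end{proof}

\section{The Case in Which Both Functions Are $7$-Independent}\label{sevensec}

\subsection{From Permutations to Hash Functions}
This section uses a different construction, in which the independence is
exact. Let $\Omega$ be a set of $\nu$ points, and let
$S=\Omega\times\{0,1\}$, so that $n=2\nu$. A random permutation of $\Omega$ is
\emph{$3$-uniform} if it takes every triple of distinct points to a uniformly
random triple of distinct points. Its inverse is then $3$-uniform too.

Let $F\colon S\to[m]$ be a uniformly random function. Call a value
\emph{double} if $F$ takes it exactly twice on $\Omega\times\{0\}$ and exactly
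twice on $\Omega\times\{1\}$. Choose a permutation $\psi$ of $\Omega$,
depending only on $F$, such that $F(\psi x,1)=F(x,0)$ whenever $F(x,0)$ is
double. Let $\theta$ be a uniformly random permutation and $\pi$ a $3$-uniform
one, with $F,\theta,\pi$ independent. Define
\begin{equation}\label{hdef}
h(x,0)=F(\theta x,0),\qquad h(\pi x,1)=F(\psi\theta x,1).
\end{equation}

\begin{lemma}\label{sevenlem}
The function $h$ is $7$-independent.
\end{lemma}
\begin{proof}
If $\pi$ is uniform on all permutations, then $\theta$ and
$\psi\theta\pi^{-1}$ are uniform and independent of each other and of $F$. In
that case $h$ is a uniformly random function.

In general, consider seven keys
$(X_0\times\{0\})\cup(X_1\times\{1\})$. Their values are determined by $F$ and
by the values of $\theta$ at the points $x\in X_0$ and $\pi^{-1}y$,
$y\in X_1$. Given $\pi$, their distribution therefore depends only on the set
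of pairs $(x,y)\in X_0\times X_1$ with $\pi x=y$. One of $X_0,X_1$ has at most
three elements, so this set of pairs has the same distribution as it has for a
uniform $\pi$.
\end{proof}

Let $R$ be the set of $x\in\Omega$ for which $F(\theta x,0)$ is double, and
let $\mu$ be the perfect matching of $R$ which pairs points with equal values.
By \eqref{hdef},
\begin{equation}\label{coll}
h(\pi x,1)=h(x,0)\ \text{ for }x\in R,\qquad
h(x,0)=h(x',0)\ \text{ for }\{x,x'\}\in\mu.
\end{equation}
The pair $(R,\mu)$ is independent of $\pi$. Given its size, $R$ is a uniformly
random subset of $\Omega$. Given $R$, the matching $\mu$ is uniform.

\begin{lemma}\label{doublelem}
Fix $C\ge1$ and put $\gamma=1/(100C^3)$. If $n\le m\le Cn$, then
$|R|\ge2\gamma\nu$ with probability $1-o(1)$ as $\nu\to\infty$.
\end{lemma}
\begin{proof}
The number of double values is $|R|/2$, and its mean is
$$m\binom\nu2^2m^{-4}\Bigl(1-\frac1m\Bigr)^{2\nu-4}
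\ge(1-o(1))\frac{\nu}{32eC^3}.$$
Changing one value of $F$ changes this number by at most $2$. Since $32e<100$,
the bounded differences inequality \cite{McD} gives the result.
\end{proof}

\subsection{A Coset with Many Elements of Small Order}
Let $q_0$ be a power of two and let $r\ge2$. Take $\Omega$ to be the
projective line over the field with $q_0^r$ elements, so that $\nu=q_0^r+1$.
The group $\Pi=\PGL_2(q_0^r)$ is sharply $3$-transitive on $\Omega$. It is
normalized by the Frobenius permutation $\sigma\colon x\mapsto x^{q_0}$, which
has order $r$ and does not lie in $\Pi$. A uniformly random element of
$\Pi\cup\Pi\sigma$ is $3$-uniform.

The coset $\Pi\sigma$ has many elements of order $r$, which is logarithmic in
$\nu$. The same phenomenon underlies the short mixed identities of Bradford,
Schneider and Thom \cite{BST}. We need only an elementary form of it.

\begin{lemma}\label{froblem}
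Let $\pi_1,\pi_2$ be independent uniform elements of $\Pi\cup\Pi\sigma$. With
probability at least $1/(4q_0^3)$, every cycle of $\pi_2^{-1}\pi_1$ has length
at most $r$.
\end{lemma}
\begin{proof}
With probability $1/4$ we have $\pi_1\in\Pi\sigma$ and $\pi_2\in\Pi$, and then
$\pi_2^{-1}\pi_1$ is uniform on $\Pi\sigma$. An element of $\Pi$ which
commutes with $\sigma$ takes $0,1,\infty$ to fixed points of $\sigma$. There
are $q_0+1$ fixed points, so the centralizer of $\sigma$ in $\Pi$ has order
less than $q_0^3$. Hence at least a fraction $q_0^{-3}$ of $\Pi\sigma$
consists of conjugates of $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{seventhm}}
We may assume that $\varepsilon<1$. Take $\gamma$ from Lemma \ref{doublelem},
and fix a power of two $q_0$ with $q_0^{\varepsilon/3}\ge\gamma^{-2}$. Then
$\gamma^{2r}\ge\nu^{-\varepsilon/3}$. We let $r\to\infty$.

Let $h_1,h_2$ be independent copies of \eqref{hdef}, with $\pi$ uniform on
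$\Pi\cup\Pi\sigma$, and write $\pi_i,R_i,\mu_i$ for their data. Both functions
are $7$-independent by Lemma \ref{sevenlem}. Condition on $\pi_1,\pi_2$ and on
the sizes of $R_1,R_2$, and suppose that the conclusions of Lemmas
\ref{doublelem} and \ref{froblem} hold. This has probability at least
$(1-o(1))/(4q_0^3)$.

The permutation $\pi_2^{-1}\pi_1$ has at least $\nu/r$ cycles. Call a cycle
\emph{full} if it is contained in $R_1\cap R_2$. For large $r$, each cycle is
full with probability at least $(2\gamma-r/\nu)^{2r}\ge\gamma^{2r}$. The
events that two disjoint sets lie in a uniform subset of given size are
negatively correlated. So the variance of the number of full cycles is at most
its mean. By Chebyshev's inequality, with probability $1-o(1)$ the union $Z$
of the full cycles satisfies
$$|Z|\ge\nu^{1-\varepsilon/3}/(2r).$$

Fix $R_1,R_2$ for which this holds, and let $Y$ be the number of pairs of
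$\mu_1$ contained in $Z$. Since $\mu_1$ is a uniform perfect matching of
$R_1$,
$$\E\,Y=\frac{\binom{|Z|}2}{|R_1|-1}\ge\frac{\nu^{1-2\varepsilon/3}}{9r^2},
\qquad
\E\,Y(Y-1)\le\frac{|R_1|-1}{|R_1|-3}\,(\E\,Y)^2.$$
As $r\le\log\nu$, Chebyshev's inequality shows that $Y\ge n^{1-\varepsilon}$
with probability $1-o(1)$.

The set $Z$ is invariant under $\pi_2^{-1}\pi_1$, so $\pi_1Z=\pi_2Z$. Consider
the $2|Z|$ keys
$$X=(Z\times\{0\})\cup(\pi_1Z\times\{1\}).$$
By \eqref{coll}, $|h_1(X)|\le|Z|-Y$ and $|h_2(X)|\le|Z|$. Therefore
$\df(h_1,h_2)\ge Y$, and the theorem holds with $\delta=1/(5q_0^3)$. \qed

\section{Limitations, Conjectures, and Notes on the Constants}\label{finalsec}

\subsection{What Is Not Proved}
Theorem \ref{mainthm} uses the linearity of $h_2$ in an essential way: one
event of probability $1/m$ supplies all $3k$ collisions of $h_2$ in an
obstruction. If $h_2$ is $4$-independent, then two disjoint collisions already
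have probability $1/m^2$, and our configuration does not carry enough
obstructions to make up for this.

Theorem \ref{seventhm} gives a failure probability which is bounded away from
$0$, but not one which tends to $1$. It rules out success with high
probability, even with a stash of size $o(n^{1-\varepsilon})$. It does not
rule out a constant expected number of rehashes.

\subsection{Two Conjectures}
The function $h_1$ of Section \ref{plantsec} is not exactly $k$-independent,
since planting raises some collision probabilities slightly. We expect that
this can be avoided.

\begin{conjecture}
Part (1) of Theorem \ref{introthm} holds with an exactly $k$-independent
$h_1$.
\end{conjecture}

Proposition \ref{upper} shows that $k\ge\log n$ suffices when $m\ge32n$, so in
linear space a factor $\log\log n$ remains. It arises because each panel must
serve more than $k$ obstructions, while the count of trees in Proposition
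\ref{indprop} requires $K^k$ to be at most a small power of $n$.

\begin{conjecture}
For every $C\ge2$ there is a $c>0$ such that, for $n\le m\le Cn$, some
$(2,\lfloor c\log n\rfloor)$-universal $h_1$ and some $3$-independent $h_2$
place $n$ keys with probability $o(1)$.
\end{conjecture}

\subsection{Notes on the Constants}
We have not tried to optimize the constants. Most of the exponent $1100$ in
\eqref{params} comes from using all of $\GL_5(\F)$, over a field large enough
to handle every short word at once. The number $\delta$ in Theorem
\ref{seventhm} is also very small. Both theorems are asymptotic statements
about worst-case families, and neither predicts failures at practical sizes.

\begin{thebibliography}{KMW09}

\bibitem[BST23]{BST}
Henry Bradford, Jakob Schneider, and Andreas Thom, \emph{The length of mixed
identities for finite groups}, 2023, arXiv:2306.14532.

\bibitem[CK09]{CK}
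Jeffrey Cohen and Daniel~M. Kane, \emph{Bounds on the independence required
for cuckoo hashing}, manuscript, 2009.

\bibitem[Dav08]{Dav}
Michael~W. Davis, \emph{The geometry and topology of Coxeter groups},
Princeton University Press, Princeton, NJ, 2008.

\bibitem[DS09]{DS}
Martin Dietzfelbinger and Ulf Schellbach, \emph{On risks of using cuckoo
hashing with simple universal hash classes}, Proc. 20th ACM--SIAM Symposium on
Discrete Algorithms, 2009, pp.~795--804.

\bibitem[DW03]{DW}
Martin Dietzfelbinger and Philipp Woelfel, \emph{Almost random graphs with
simple hash functions}, Proc. 35th ACM Symposium on Theory of Computing, 2003,
pp.~629--638.

\bibitem[KMW09]{KMW}
Adam Kirsch, Michael Mitzenmacher, and Udi Wieder, \emph{More robust hashing:
cuckoo hashing with a stash}, SIAM J. Comput. \textbf{39} (2009), no.~4,
1543--1561.

\bibitem[McD89]{McD}
Colin McDiarmid, \emph{On the method of bounded differences}, Surveys in
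Combinatorics 1989, Cambridge University Press, 1989, pp.~148--188.

\bibitem[Mit09]{Mit}
Michael Mitzenmacher, \emph{Some open questions related to cuckoo hashing},
Proc. 17th European Symposium on Algorithms, Lecture Notes in Computer
Science, vol. 5757, Springer, 2009, pp.~1--10.

\bibitem[PR04]{PR}
Rasmus Pagh and Flemming~Friche Rodler, \emph{Cuckoo hashing}, J. Algorithms
\textbf{51} (2004), no.~2, 122--144.

\bibitem[PT12]{PT}
Mihai P\u{a}tra\c{s}cu and Mikkel Thorup, \emph{The power of simple tabulation
hashing}, J. ACM \textbf{59} (2012), no.~3, Art.~14.

\bibitem[Ser80]{Ser}
Jean-Pierre Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[WC81]{WC}
Mark~N. Wegman and J.~Lawrence Carter, \emph{New hash functions and their use
in authentication and set equality}, J. Comput. System Sci. \textbf{22}
(1981), no.~3, 265--279.

\end{thebibliography}
\end{document}
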